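\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Rb{\overline{\R^d}}
\def\dist{\operatorname{dist}}
\def\id{\operatorname{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\begin{document}
\title{Julia sets of positive measure for uniformly quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
For every $d\geq 3$ we construct a uniformly quasiregular self-map of
the $d$-sphere whose Julia set is nowhere dense and has positive
Lebesgue measure. This disproves a conjecture of Martin and Mayer.
The map has degree~$3$, and its Julia set can be made to contain any
given compact subset of $\R^d$ with empty interior and connected
complement.
\end{abstract}

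\section{Introduction and statement of results}\label{intro}
A self-map $f$ of $\Rb=\R^d\cup\{\infty\}$ is {\em uniformly
$K$-quasiregular} if all its iterates $f^k$ are $K$-quasiregular.
Its Julia set $J(f)$ consists of the points near which the iterates
fail to be normal. We refer to~\cite{Rick} for quasiregular maps and
to~\cite[Chapter~21]{IM01} for their iteration. These maps take the
place of rational functions in higher dimensions. As for rational
functions, $J(f)$ is either the whole sphere or nowhere dense, and
one may ask whether it has measure zero in the second case.

For transcendental entire functions the answer is negative, by results
of Eremenko and Lyubich~\cite{EL} and McMullen~\cite{Mc}. For maps
of finite degree in the plane the question was settled much later by
Buff and Ch\'eritat~\cite{BC}; further examples are due to Avila and
Lyubich~\cite{AL}.
\begin{thma}
There are quadratic polynomials whose Julia set has positive area.
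\end{thma}

The first non-injective uniformly quasiregular maps in dimension
$d\geq3$ were found by Iwaniec and Martin~\cite{IM96}. Their Julia sets
are Cantor sets. Mayer~\cite{Ma} constructed maps of {\em Latt\`es type},
which are quotients of an expanding similarity of $\R^d$ by a discrete
group of isometries. Here the Julia set is either the whole sphere or
a set of measure zero. Other examples have since been found; see
\cite{FM,FW,MP}. In particular, Fletcher and Martin~\cite{FM} obtained a
Cantor set of spheres as a Julia set.

Higher dimensions are in some ways more rigid than the plane. A point
$x\in J(f)$ is called {\em conical} if, for some $k_j\to\infty$ and
$r_j\to0$, the maps $y\mapsto f^{k_j}(x+r_jy)$ converge uniformly in the
unit ball to a non-constant map. Martin and Mayer~\cite{MM} proved the
following.
\begin{thmb}
Let $d\geq3$ and let $f:\Rb\to\Rb$ be uniformly quasiregular and not
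injective. If the set of conical points has positive measure, then $f$
is of Latt\`es type.
\end{thmb}
They conjectured that the conclusion holds as soon as $J(f)$ has positive
measure. This would mean that Theorem~A has no analog for $d\geq3$.
For related results on other manifolds see Kangasniemi~\cite{Ka}.
We show that the conjecture fails in every dimension.
\begin{theorem}\label{thm}
For each $d\geq3$ there exists $K$ with the following property. Let
$E\subset\R^d$ be a compact set with empty interior and connected
complement. Then there is a uniformly $K$-quasiregular map
$f:\Rb\to\Rb$ of degree~$3$ such that
\begin{itemize}
\item $f$ has an attracting fixed point, so that $J(f)$ is nowhere dense;
\item $J(f)$ contains $E$.
\end{itemize}
\end{theorem}
If $E$ is a Cantor set of positive measure, then $J(f)$ has positive
measure and $f$ is not of Latt\`es type.

Our construction shares two features with the approach of Bergweiler and Eremenko~\cite{BE}
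to their quasiregular sine function. A map is defined on one beam and
extended by reflections, and the expansion of the resulting system
confines the orbits that matter to a very thin set. In~\cite{BE} this
gives a bound for the dimension. Here it will give a bound for the
dilatation: we change an expanding system infinitely often, but each
change is conformal along the thin set.

Let $h$ be a bi-Lipschitz map from $[0,1]^{d-1}$ onto the upper half of
the unit sphere which, for each $\nu\leq d-1$, conjugates the reflection
$x_\nu\mapsto1-x_\nu$ to the reflection $x_\nu\mapsto-x_\nu$. Write
$x=(x',x_d)$ and put
$$Z(x)=\exp(x_d)\,h(x'),\quad x\in[0,1]^{d-1}\times\R.$$
We choose $h$ so that $Z$ preserves orientation. Reflecting in the faces
of the beam, and in the hyperplane $x_d=0$ in the range, we obtain
Zorich's map $Z:\R^d\to\R^d\backslash\{0\}$; see~\cite{Z}. The sine
function of~\cite{BE} is built from two halves of this map.

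Let $\alpha=2^{1/(d-1)}$. For $1\leq\nu\leq d-1$ let $L_\nu$ be the linear
map which multiplies $x_\nu$ by~$2$ and $x_d$ by~$\alpha$. Then
$$P_\nu\circ Z=Z\circ L_\nu,\quad P_\nu(0)=0,$$
defines a quasiregular map $P_\nu:\R^d\to\R^d$ of degree~$2$ with
$|P_\nu(x)|=|x|^\alpha$. The composition of these $d-1$ maps corresponds
to $x\mapsto2x$; it is Mayer's power map~\cite{Ma}.

We first solve our problem for a sequence of maps. Let $R=\exp4$ and let
$B$ be a ball containing~$E$. The concentric ball of twice the radius
is denoted by~$2B$.
\begin{proposition}\label{prop1}
There exist $K=K(d)$, a $K$-quasiconformal embedding $\Phi:2B\to B(0,R)$
and maps $q_j=P_{\nu_j}\circ h_j$, $j\geq0$, where $h_j$ is a
$K$-quasiconformal homeomorphism of $\R^d$ equal to the identity outside
$B(0,R)$, such that the compositions $q_{i,j}=q_j\circ\dots\circ q_i$ have
the following properties:
\begin{itemize}
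\item[(i)] all $q_{i,j}$ are $K$-quasiregular;
\item[(ii)] the branch values of $q_{i,j}$ lie in $B(0,R)\cup\{x_d=0\}$;
\item[(iii)] if $x\in\Phi(E)$, then $q_{0,j}(x)\in B(0,R)$ for all $j$,
and $x$ is a limit of points $y$ with $q_{0,j}(y)\to\infty$.
\end{itemize}
\end{proposition}
We then realize the whole sequence inside one map.
\begin{proposition}\label{prop2}
Let $d\geq3$ and let $\Phi$ be as in Proposition~\ref{prop1}. Then there is
a uniformly $K'$-quasiregular map $f:\Rb\to\Rb$ of degree~$3$, with
$K'=K'(d)$, which has an attracting fixed point and whose Julia set
contains a similar copy of $\Phi(E)$.
\end{proposition}
By Lemma~\ref{annulus} below, a quasiconformal homeomorphism of $\Rb$
with dilatation depending only on $d$ takes this copy to~$E$.
Conjugating $f$ by it gives Theorem~\ref{thm}.

\section{Preliminaries}\label{prelim}
Quasiconformal maps are assumed to preserve orientation. We put
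$$H_f(x)=\|Df(x)\|\cdot\|Df(x)^{-1}\|$$
and call $f$ conformal at $x$ if $H_f(x)=1$. The quantity $H_f$ is
submultiplicative under composition, and an essential bound for it
bounds the dilatation of a quasiregular map. For maps which are not
smooth, statements about $H_f$ are meant almost everywhere. By $C$ we
denote constants depending only on $d$ and on the parameters fixed in
this section.

We use Sullivan's quasiconformal annulus theorem, in the quantitative
form of Tukia and V\"ais\"al\"a~\cite[Section~5]{TV}, through the following
standard consequence.
\begin{lemma}\label{annulus}
Let $B$ be a ball and $\varphi:2B\to\R^d$ a $K$-quasiconformal embedding.
There is a $K'$-quasiconformal homeomorphism $G$ of $\R^d$, with
$K'=K'(K,d)$ and with compact support in $\varphi(2B)$, such that
$G^{-1}\circ\varphi$ is a similarity on~$B$.
\end{lemma}

Let $w$ be the winding map which doubles the polar angle in the
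$(x_1,x_2)$-plane. By the symmetry of $h$, the fibers of $P_\nu$ are the
orbits of the rotation by $\pi$ in the $(x_\nu,x_d)$-plane. Thus on the
unit sphere
\begin{equation}\label{wind}
P_\nu=b_\nu\circ w\circ O_\nu,
\end{equation}
where $O_\nu$ is a rotation and $b_\nu$ is a bi-Lipschitz homeomorphism.
The hyperplane $x_d=0$ contains the branch set of $P_\nu$ and is mapped
into itself.

Proposition~\ref{prop1} will be proved in the domain of $Z$, suitably
scaled. Let $m$ be a large power of $4$ and let $S$ be large depending
on~$m$. We call the hyperplanes
$$x_\nu=3mS\left(k+\tfrac23\right),\quad k\in\Z,\ 1\leq\nu\leq d-1,$$
{\em mirrors}. Let $\Gamma$ be the group of products of an even number of
reflections in mirrors, and let $X$ be the space $\R^d/\Gamma$ with its
flat metric, together with one point at $x_d=-\infty$. After an affine
change of $x'$, the map $Z$ identifies $X$ quasiconformally with~$\R^d$.
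The hyperplane $x_d=0$ of $\R^d$ corresponds to the set $\Pi\subset X$
formed by the mirrors and the added point. We regard the cylinder
$|x'|<mS$ as a subset of $X$ and put $X_0=\{x\in X:x_d=0\}$.

The map $P(x)=mx$ is well defined on $X$ and is a composition of the
maps~$P_\nu$. Let $V$ be the set of all $v\neq0$ with $P^i(v)=0$ for
some~$i$. We call the least such $i$ the order of $v$ and put
$\ell_v=m^{1-i}$. Then
\begin{equation}\label{sep}
\dist(v,v')\geq S\ell_v
\end{equation}
if $v'=0$, or if $v'\in V\backslash\{v\}$ has order at most that of~$v$.

Let $e_d=(0,\dots,0,1)$. Near the axis we also use the conformal
coordinates
$$y=I(x):=\frac{(x',-x_d)}{|x|^2},\qquad u=y-e_d .$$
With $\eta=1/1000$ we put
$$\Lambda=\{u_d\geq\eta|u|\},\quad N(\varepsilon)=\{|u|\leq\varepsilon\},
\quad \Delta(\theta)=\{x_d\leq-\theta|x|\}.$$
Thus $\Lambda$ is a lens with tips $x=0$ and $x=-e_d$, and $N(\varepsilon)$
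is a neighborhood of the second tip. We have
\begin{equation}\label{lens}
\Delta(\tfrac1{30})\cap\{0<|x|\leq\tfrac1{40}\}\subset\Lambda
\subset\Delta(\eta)\cap\{|x|\leq1\}.
\end{equation}
For $v\in V$ let $\Lambda_v=v+\ell_v\Lambda$.

In Section~\ref{aux} we construct a hypersurface $\Sigma\subset X$ and two
maps. The hypersurface arises from $X_0$ by pushing a rotationally
symmetric finger down to the point~$-e_d$. It divides $X$ into two parts,
which we call above and below~$\Sigma$. The first map modifies $P$ so
that the lens is conformally attracted to~$-e_d$.
\begin{lemma}\label{lemg}
There is a quasiconformal homeomorphism $\tau$ of $X$, equal to the
identity for $x_d\geq0$, such that $g=\tau\circ P$ has the following
properties.
\begin{itemize}
\item[(a)] $H_{g^k}\leq C$ for all $k$.
\item[(b)] $u(g(x))=u(x)/m$ for $x\in\Lambda\cup N(\frac12)$.
\item[(c)] If $x_d\leq-s$, where $0<s\leq1$, and if $m^ks\geq2C$, then
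$g^k(x)\in N(Cm^{-k}/s)$.
\item[(d)] If $g^k(x)\in\Lambda$, then $g^k$ is conformal at $x$, and $x$
lies in $\Lambda$ or in some~$\Lambda_v$.
\item[(e)] For $\varepsilon,\varepsilon'>0$ there exists $s>0$,
independent of $k$, such that $H_{g^k}(x)\leq1+\varepsilon'$ whenever
$g^k(x)\notin N(\varepsilon)$ and $\dist(g^k(x),\Sigma)<s$.
\item[(f)] If $x\in\Pi$ and $\tau(x)\neq x$, then the points
$g^k(\tau(x))$, $k\geq0$, lie below $\Sigma$ and outside~$\Lambda$. Those
outside $N(\varepsilon)$ have distance from $\Sigma$ at least a positive
constant depending only on~$\varepsilon$.
\end{itemize}
\end{lemma}
The second map straightens the finger, after its tip has been flattened
at the scale~$\rho$.
\begin{lemma}\label{lempsi}
There are constants $b>1$, $c>0$ and $\varepsilon\in(0,\frac14)$ and, for
all small $\rho>0$, quasiconformal homeomorphisms $\psi_\rho$ of $X$
with the following properties.
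\begin{itemize}
\item[(a)] $H_{\psi_\rho}\leq C$, and $\psi_\rho$ is the identity outside
$B(0,4)$.
\item[(b)] $\psi_\rho^{-1}$ is conformal on every $\Lambda_v$, and
$H_{\psi_\rho^{-1}}(x)\leq1+C\rho^{-b}|x_d|$ on~$X$.
\item[(c)] If $|\xi|\leq30$, and if $\xi\in\Delta(\eta/4)$ or $\xi_d>0$, then
$\psi_\rho$ maps the point with $u=\rho(\xi+2e_d)$ to $c\rho^b\xi$.
\item[(d)] If $x\in N(\varepsilon)$ and $u_d\leq\eta|u|+\rho/10$, then
$\psi_\rho(x)\in\Lambda$.
\item[(e)] If $x\notin N(\varepsilon)$, then $\psi_\rho(x)$ lies above or
below $X_0$ according as $x$ lies above or below $\Sigma$, and its distance
from $X_0$ is at least $\min\{1,\dist(x,\Sigma)\}/C$.
\end{itemize}
\end{lemma}

\section{Proof of the Propositions}
We shall drill a thin tunnel which accumulates at every point of~$E$,
one ball at a time. For a closed ball $M_j$ with center $o_j$ we denote by
$M_j^*$ the concentric open ball whose radius is $3/2$ times as large.
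\begin{lemma}\label{chain}
There are closed balls $M_j$, $j\geq0$, such that $M_j$ and $M_{j+1}$ are
externally tangent and the following holds:
\begin{itemize}
\item $M_j^*\cap M_l^*=\emptyset$ for $|j-l|\geq2$;
\item $M_j^*\cap E=\emptyset$ for all $j$, and $M_1^*\cap2B=\emptyset$;
\item every point of $E$ is a limit point of $(o_j)$;
\item up to similarity, all triples of consecutive balls are as close
as we wish to three equal balls with collinear centers.
\end{itemize}
\end{lemma}
\begin{proof}
Take a sequence $(a_i)$ in $E$ which has every point of $E$ as a limit of
a subsequence. We construct a smooth simple curve in $\R^d\backslash E$,
starting far from $2B$, as a union of consecutive arcs $\gamma_i$, where
$\gamma_i$ ends within distance $1/i$ of~$a_i$. After choosing
$\gamma_{i+1}$ we fix a thin closed tubular neighborhood $W_i$ of
$\gamma_i$, disjoint from $E$ and from $W_l$ for $l\leq i-2$, and we require
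all later arcs to avoid it. The construction can be continued, since the
tube $W_1\cup\dots\cup W_i\cup\gamma_{i+1}$ has positive distance from $E$
and does not separate the dense domain $\R^d\backslash E$.

Now place consecutively tangent balls with centers on the curve, the
radius being a positive function of arc length. The assertions hold if
this function has a small Lipschitz constant and is small enough on
each~$\gamma_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
For $j\geq1$ let $A_j$ be an orientation preserving M\"obius map which
takes $M_j$ to $\{x_d\geq0\}$, the ball $M_{j-1}$ to $\{x_d\leq-2\}$, and the
point $M_j\cap M_{j+1}$ to~$0$. It is unique up to rotations about the
axis. The map $I\circ A_j$ takes $M_j$ to $\{x_d\leq0\}$ and $M_{j+1}$ to a
half-space above it. So we can choose the rotations such that
$$A_{j+1}=\lambda_j\,I\circ A_j-2e_d-v_j$$
with $\lambda_j>0$ and $v_j\perp e_d$. For equal balls along a line we would
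have $\lambda_j=1$, $v_j=0$ and $A_j(o_j)=e_d$, and the complement of $M_j^*$
would be mapped onto the ball with diameter $[-5e_d,-\frac15e_d]$.
We may therefore assume that $|\lambda_j-1|$, $|v_j|$ and $|A_j(o_j)-e_d|$
are at most $1/100$ and that
\begin{equation}\label{Aj}
B(-2e_d,1)\subset A_j\big(\Rb\backslash M_j^*\big)
\subset\Delta(\tfrac1{30})\cap\{0<|x|<6\}.
\end{equation}

Let $b,c,\varepsilon$ be as in Lemma~\ref{lempsi}, and let $s_j$ be the
number given by Lemma~\ref{lemg}(e) for $\varepsilon'=2^{-j}$. Fix a small
$\rho_1$ and put $t_1=0$. Define
$$\rho_{j+1}=\frac{m^{-k_j}}{c\lambda_j\rho_j^b},\qquad
t_{j+1}=c\lambda_j\rho_j^b\,e_d-v_j,$$
with integers $k_j\geq1$ so large that
$\rho_{j+1}\leq\min\{\rho_j/2,s_j^2\}$. If $\rho_1$ is small, then
$c\lambda_j\rho_j^b\leq1/100$ and $|t_j|\leq1/50$ for all~$j$.

Let $\chi$ be a smooth function with values in $[0,1]$ which is equal to $1$
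on $N(\varepsilon/2)$ and supported in $N(\varepsilon)$. Let $\theta_j$ be the
diffeomorphism $u\mapsto u+\rho_j\chi t_j$, so that
$H_{\theta_j}\leq1+C\rho_j$. Put
$$\Psi_j=\psi_{\rho_j}\circ\theta_j,\qquad F_j=g^{k_j}\circ\Psi_j .$$
We apply the maps $F_1,F_2,\dots$ in turn and call $F_j$ the $j$-th stage.

Let $\Phi_j$ be the M\"obius map given by
$$u(\Phi_j(z))=\rho_j\big(A_j(z)+2e_d-t_j\big).$$
If $\xi=A_j(z)$ is as in Lemma~\ref{lempsi}(c), then
\begin{equation}\label{first}
\Psi_j(\Phi_j(z))=c\rho_j^bA_j(z).
\end{equation}
If $c\rho_j^b\xi\in\Lambda$, then Lemma~\ref{lemg}(b) gives
\begin{equation}\label{second}
u\big(g^{k_j}(c\rho_j^b\xi)\big)
=\rho_{j+1}\big(\lambda_jI(\xi)-c\lambda_j\rho_j^be_d\big),
\end{equation}
and for $\xi=A_j(z)$ the right hand side equals $u(\Phi_{j+1}(z))$.
Together with \eqref{lens} and~\eqref{Aj} this shows that
\begin{equation}\label{clean}
F_j(\Phi_j(z))=\Phi_{j+1}(z)\in\Lambda\quad\text{for }z\notin M_j^*.
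\end{equation}

We say that $x\in X$ is {\em settled at stage $j$} if $x=\Phi_j(z)$ with
$z\notin M_l^*$ for all $l\geq j$. We say that $x$ is {\em high} if
$x_d\geq4$. In both cases the maps $F_j,F_{j+1},\dots$ are conformal along
the orbit of~$x$. The orbit of a settled point remains below $X_0$, while
along the orbit of a high point $x_d$ tends to~$+\infty$. We need four
criteria. In (A) and (C) we assume that $j\geq2$.

\medskip
(A) {\em If $x\in N(\rho_j/20)$, then $x$ is settled at stage $j$.}

Write $x=\Phi_j(z)$. Then $|A_j(z)+2e_d|\leq7/100$, so $z\notin M_j^*$
by~\eqref{Aj}. Also $|\lambda_{j-1}I(A_{j-1}(z))|\leq8/100$, so that
$|A_{j-1}(z)|>6$. Hence $z\in M_{j-1}^*$, and thus $z\notin M_l^*$ for
$l\geq j+1$.

\medskip
(B) {\em If $\Psi_j(x)\in\Lambda$, then either $F_j(x)$ is settled at stage
$j+1$, or $F_j$ is conformal at $x$ and
$F_j(x)=\Phi_{j+1}(\Phi_j^{-1}(x))$.}

Write $\Psi_j(x)=c\rho_j^b\xi$. If $|\xi|\geq30$, then the first alternative
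holds by \eqref{second} and~(A). Otherwise the second one holds by
\eqref{first} and~\eqref{second}.

\medskip
(C) {\em If $x\in N(\varepsilon)\backslash\Lambda$, then $F_j(x)$ is settled at
stage $j+1$.}

Lemma~\ref{lempsi}(d) applies to $\theta_j(x)$, so $\Psi_j(x)\in\Lambda$.
By (B) we may assume that $x=\Phi_j(z)$ and $F_j(x)=\Phi_{j+1}(z)$. Since
$x\notin\Lambda$, we have $z\in M_{j-1}^*$ by~\eqref{clean}. Thus
$z\notin M_l^*$ for $l\geq j+1$.

\medskip
(D) {\em Let $x\notin N(\varepsilon)$ and $\dist(x,\Sigma)\geq\sqrt{\rho_j}$.
Then $F_j(x)$ is high if $x$ is above $\Sigma$, and settled at stage $j+1$
if $x$ is below~$\Sigma$.}

By Lemma~\ref{lempsi}(e) the distance of $\Psi_j(x)$ from $X_0$ is at least
$s=\sqrt{\rho_j}/C$. We have
$m^{-k_j}/s\leq C\rho_j^{b-1/2}\rho_{j+1}$. As $\rho_1$ is small, the first
assertion follows since $g=P$ above $X_0$. The second one follows from
Lemma~\ref{lemg}(c) and~(A).

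\medskip
Now let $x\in X$ and $\tilde x=F_j(x)$. We claim that either
$F_{j+1}(\tilde x)$ is high or settled at stage $j+2$, or else
\begin{equation}\label{good}
H_{F_j}(x)\leq1+C2^{-j}.
\end{equation}
Suppose first that $\tilde x\in\Lambda$. By Lemma~\ref{lemg}(d) the map
$g^{k_j}$ is conformal at $\Psi_j(x)$, and this point lies in $\Lambda$ or in
some~$\Lambda_v$. In the first case the claim follows from~(B). In the
second case \eqref{good} holds by Lemma~\ref{lempsi}(b).

Suppose next that $\tilde x\notin\Lambda$. By (C) and (D) we may assume that
$\tilde x\notin N(\varepsilon)$ and
$\dist(\tilde x,\Sigma)<\sqrt{\rho_{j+1}}\leq s_j$. Then
$H_{g^{k_j}}(\Psi_j(x))\leq1+2^{-j}$. Moreover,
$$\dist(\Psi_j(x),X_0)\leq Cm^{-k_j}\leq C\rho_j^b\rho_{j+1}.$$
Above $X_0$ this holds since $g=P$ there and $\tilde x_d\leq1$. Below $X_0$
it follows from Lemma~\ref{lemg}(c). Lemma~\ref{lempsi}(b) now gives
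$H_{\Psi_j}(x)\leq(1+C\rho_j)(1+C\rho_{j+1})$. This proves \eqref{good} and
thus the claim.

It follows that along any orbit \eqref{good} fails for at most two stages.
Since $H_{F_j}\leq C$ everywhere, the compositions $F_l\circ\dots\circ F_j$
have uniformly bounded dilatation.

We now write each factor $P$ as a composition of the $P_\nu$, in a fixed
way. We group the resulting sequence into maps $q_j=P_{\nu_j}\circ h_j$, where
$h_j$ is one of $\id$, $\tau$, $\Psi_1$ and $\Psi_l\circ\tau$, and we identify
$X$ with~$\R^d$. Each $q_{i,j}$ consists of full stages and at most two
incomplete ones. The latter have bounded dilatation by
Lemma~\ref{lemg}(a). This proves~(i).

A branch value of $q_{i,j}$ lies on an orbit which starts in~$\Pi$. The maps
$P_\nu$ and $\Psi_l$ take $\Pi$ into itself, so the orbit can leave $\Pi$ only
under~$\tau$, and only below~$X_0$. If this happens in stage $l$, then by
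Lemma~\ref{lemg}(f) the point reached at the end of that stage satisfies the
hypothesis of (C), or that of (D) and lies below~$\Sigma$. Its image under
$\Psi_{l+1}$ lies below $X_0$, and its image under $F_{l+1}$ is settled.
Thus the orbit stays below $X_0$ after leaving~$\Pi$. This proves~(ii).

Let $\Phi$ be the restriction of $\Phi_1$ to~$2B$. The points of $\Phi(E)$
are settled at stage~$1$, so their orbits stay below~$X_0$. On the other
hand, $o_l\notin M_j^*$ for $j<l$. So the first $l-1$ stages take
$\Phi_1(o_l)$ to $\Phi_l(o_l)$. By \eqref{first}, the last coordinate of
$F_l(\Phi_l(o_l))$ is at least $1/(2\lambda_l\rho_{l+1})$, and this point is
high. Now (iii) follows from Lemma~\ref{chain}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
We begin with a conformal trap, as in~\cite{IM96}. Put
$$U_0=B(5e_d,1),\quad U_1=B(0,1),\quad T=\Rb\backslash B(0,10).$$
There is a quasiregular map $f_0:\Rb\to\Rb$ of degree $3$ such that
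$$f_0(x)=10\,w(x-5e_d)\ \text{ on }U_0,\qquad f_0(x)=10x\ \text{ on }U_1,$$
all other points are mapped into $T$, and $f_0|_T$ is a M\"obius map onto a
ball in the interior of~$T$.

To see this, join three copies of the plane along two disjoint rays, one
starting at $0$ and one lying far from~$0$. This surface is bi-Lipschitz
equivalent to the plane. The product of its projection with the identity of
$\R^{d-2}$ thus gives a quasiregular map of $\Rb$ of degree~$3$. With a
suitable parametrization, the preimage of $B(0,10)$ consists of $B(0,10)$,
where the map is $w$, and of a second ball, where it is an isometry. We may
also assume that it is an isometry on a third ball away from these. Now
precompose with a diffeomorphism of $\Rb$ which takes $U_0$, $U_1$ and $T$ to
these three balls by the appropriate M\"obius maps.

Since $d\geq3$, the map $w$ commutes with translations in the
direction~$e_d$. For $j\geq0$ put
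$$z_j=(5+5\cdot10^{-j-1})e_d,\quad D_j=B(z_j,10^{-j-1}),\quad
B_j=B(z_j,\tfrac1210^{-j-1}).$$
The $D_j$ are disjoint balls in $U_0$, and $D_j$ is the preimage in $U_0$ of
$10^{-j}U_0$. On $D_j$ we have $f_0^{j+1}(x)=5e_d+10^{j+1}w(x-z_j)$.

Let $R_j=\exp(j+C_1)$, where $C_1>4$ and $(\alpha-1)C_1\geq2$. Let $\sigma_j$
be the homothety of positive ratio which maps $B_j$ onto $B(0,R_j)$. Since
$\log(R_j^\alpha/R_{j+1})$ is comparable to $j+1$, a radial stretching extends
$\sigma_{j+1}^{-1}$ to a homeomorphism
$$\iota_j:B(0,R_j^\alpha)\to B(z_{j+1},\tfrac45)$$
with dilatation bounded independently of~$j$. The ball on the right lies in
$U_0$ and contains all~$D_l$. Put
$$Q_j=\iota_j\circ q_j\circ\sigma_j\quad\text{on }B_j.$$
On $\partial B_j$ this is, up to similarities, one of the finitely many
maps~\eqref{wind}. By Lemma~\ref{annulus}, applied to their radial extensions,
both $O_\nu$ and $b_\nu$ can be joined to the identity quasiconformally across
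a spherical shell. Hence $Q_j$ extends, with uniformly bounded dilatation, to
a map $D_j\to U_0$ which agrees with $f_0^{j+1}$ on $\partial D_j$ and takes
$D_j\backslash B_j$ to $U_0\backslash B(z_{j+1},\frac45)$.

For $i\leq j$ consider
$$Q_{i,j}=Q_j\circ\dots\circ Q_i=\iota_j\circ q_{i,j}\circ\sigma_i$$
on the set of points of $B_i$ which pass through $B_{i+1},\dots,B_j$. This
is a proper map onto $B(z_{j+1},\frac45)$. By~(i) its dilatation is
uniformly bounded. By~(ii) its branch values lie in $B_{j+1}$ or in the
horizontal hyperplane through~$z_{j+1}$. So they avoid $D_l$ for
$l\neq j+1$, and each component of $Q_{i,j}^{-1}(D_l)$ is mapped
homeomorphically onto $D_l=2B_l$. For fixed $i$, all these components, with
$j\geq i$ and $l\neq j+1$, are pairwise disjoint.

We apply Lemma~\ref{annulus} to each of the inverse branches. Composing the
resulting maps, whose supports are disjoint, and passing to the limit, we
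obtain a quasiconformal homeomorphism $G_i$ supported in $\overline{B_i}$,
of uniformly bounded dilatation, such that
\begin{equation}\label{sim}
Q_{i,j}\circ G_i\ \text{ is conformal on }\ (Q_{i,j}\circ G_i)^{-1}(B_l),
\quad j\geq i,\ l\neq j+1.
\end{equation}
Let $\tilde G_j$ be equal to $G_l$ on $B_l$ for all $l\neq j+1$ and to the
identity elsewhere. We define
$$f=10^{-j}\,\tilde G_j\circ Q_j\ \text{ on }D_j,\qquad
f=f_0\ \text{ outside }\bigcup_jD_j .$$
Making this change in finitely many $D_j$ gives a quasiregular map of degree
$3$ with uniformly bounded dilatation, and $f$ is the uniform limit of these
maps. So $f$ is quasiregular of degree~$3$. It has an attracting fixed point
in $T$, and $f^{j+1}=\tilde G_j\circ Q_j$ on~$D_j$.

We show that $f$ is uniformly quasiregular. It is conformal on $U_1$ and on
$T$, and $f(T)\subset T$. A point outside $U_0\cup U_1$ is mapped into~$T$.
A point of $U_0$ outside all $D_j$ has its image outside all the balls
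$10^{-j}U_0$. Unless this image is $0$, the orbit leaves $U_0\cup U_1$ after
some steps in~$U_1$. A point of $D_j\backslash B_j$ returns to $U_0$, after
$j$ steps in $U_1$, outside all~$D_l$. So once an orbit meets the complement of
$U_1\cup\bigcup_jB_j$, it has at most three non-conformal steps left.

Apart from these steps and from conformal ones, an orbit consists of visits
to the balls~$B_j$. Along these visits the iterates have the form
$$\cdots\circ(Q_{i_2,j_2}\circ G_{i_2})\circ(Q_{i_1,j_1}\circ G_{i_1})\circ
Q_{i_0,j_0},\qquad i_{k+1}\neq j_k+1 .$$
By \eqref{sim}, each bracket which is followed by another one is conformal at
the point in question. Hence $H_{f^k}\leq C$ for all~$k$.

Finally, let $x\in\Phi(E)$. By~(iii) there are points $y$ arbitrarily close
to $x$ with $q_{0,j}(y)\to\infty$. Then $\log|q_{0,j}(y)|$ grows
exponentially. So there is a first $j\geq1$ for which $q_{0,j-1}([x,y])$ is
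not contained in $B(0,R_j)$. Choose $x^*\in[x,y]$ with
$|q_{0,j-1}(x^*)|=R_j$. The iterate of $f$ which takes $\sigma_0^{-1}(x)$ into
$B_{j+1}$ takes $\sigma_0^{-1}(x^*)$ to $\partial B(z_{j+1},\frac45)$. Thus the
iterates are not equicontinuous at $\sigma_0^{-1}(x)$, and
$\sigma_0^{-1}(\Phi(E))\subset J(f)$.
\end{proof}

\section{The two auxiliary maps}\label{aux}
Most maps in this section arise by rotating a map of the meridian half-plane
$\{(r,s):r>0\}$ about the $x_d$-axis. We give this half-plane the hyperbolic
metric $(dr^2+ds^2)/r^2$. The rotated map is conformal at a point if and only
if the derivative of the plane map is an isometry there. So a surface of
revolution is mapped conformally if its meridian is mapped by arc length.

\begin{proof}[Construction of $\Sigma$ and proof of Lemma~\ref{lemg}]
We work in the coordinate $y$, with $r=|y'|$ and $s=y_d$. Here $P$ is
$y\mapsto y/m$, and $\Delta(\theta)$ is $\{y_d\geq\theta|y|\}$. Let
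$\varphi_0$ and $\varphi_1$ be smooth non-decreasing functions which pass from
$0$ to $1$ on $[\eta/3,\eta/2]$ and on $[1/8,1/4]$, respectively. Put
$$\varphi(y)=\varphi_0(y_d/|y|)\,\varphi_1(my_d),\qquad
\tau_1(y)=y+\left(1-\tfrac1m\right)\varphi(y)\,e_d .$$
Since $\varphi$ is Lipschitz and non-decreasing in $y_d$, the map $\tau_1$ is
bi-Lipschitz in~$y$. It is supported in $\Delta(\eta/3)\cap\{|x|\leq8m\}$.

Let $\beta=1/\sqrt{624}$, so that the ray $s=1+\beta r$ is the meridian of the
cone $u_d=|u|/25$. Fix a smooth simple curve $\gamma$ which consists of the
segments $s=0$ and $s=\beta r$, $0<r\leq1$, and an arc in $\{r>1,\ s\geq0\}$
joining them. We require that $\gamma$ crosses the sector
$\eta/4\leq s/|y|\leq\eta$ just once, and that it is not a hyperbolic geodesic
in the smaller sector $\eta/3<s/|y|<\eta/2$.

For $i\geq1$ let $\gamma_i$ be the image of $m^i\gamma$ under
$y\mapsto y+\varphi_0(y_d/|y|)e_d$. After scaling by $m^{-i}$, the arc of
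$\gamma_i$ in $r>m^i$ differs from the arc of $\gamma$ in $r>1$ by $O(m^{-i})$
in~$C^3$. The latter arc has a variation, supported in the smaller sector,
which changes its length to first order. So if $m$ is large, a further change
of size $O(m^{-i})$ makes the lengths of the two arcs equal. We keep the name
$\gamma_i$ for the changed curve. Its ends are the segments $s=0$ and
$s=1+\beta r$, $0<r\leq m^i$.

Outside a compact subarc in the interior of the larger sector, $\tau_1$ maps
$P(\gamma_{i+1})$ onto $\gamma_i$ and is locally a translation. The two
remaining subarcs have the same length. After scaling, they are
$O(m^{-i})$-close in $C^3$, and $\tau_1$ is $O(m^{-i})$-close to the identity
near them. We can therefore change $\tau_1$ near these subarcs, inside the
larger sector and by $O(m^{-i})$ in the scaled $C^1$-norm, so that it maps
$P(\gamma_{i+1})$ onto $\gamma_i$ by arc length and takes unit normals to unit
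normals. For large $m$ these changes have disjoint supports. After making all
of them,
\begin{equation}\label{along}
\tau_1(P(\gamma_{i+1}))=\gamma_i,\ \text{ and $\tau_1$ is conformal along }
P(\gamma_{i+1}),\quad i\geq1.
\end{equation}
Also, with $C_0\geq1$ independent of $m$ and $S$,
\begin{equation}\label{near}
|\tau_1(y)-y|\leq C_0\ \text{ for all }y,\qquad
\|D\tau_1(y)-\id\|\leq\frac{C_0}{|y|}\ \text{ for }|y|\geq1 .
\end{equation}
Put $\delta=1/(10C_0)$ and $U=\{|x|<\delta\}$, and fix $m\geq40/(\eta\delta)$.

Let $\Sigma$ be the hypersurface with meridian $\gamma_1$, continued by $X_0$
outside the unit ball. The finger does not depend on~$S$. The part of $X$
above $\Sigma$ is contained in $\{x_d>0\}\cup\Lambda\cup U$.

The set $W=\Delta(\eta)\cap\{y_d\geq1/(2m)\}$ is convex in the coordinate $x$
and contains $P(\Lambda\cup N(\frac12))$. We have $\varphi=1$ near
$W\backslash\{0\}$. The set $\{x\in X:x_d\leq-5\}$ is a ball from which $W$
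cuts off a convex cap. What remains is a ball meeting $W$ in a disk, and it can
be pushed into any neighborhood of~$W$. Thus there is a quasiconformal
homeomorphism $\tau_0$ of $X$, supported in $\{x_d\leq-4\}$ and equal to the
identity on $W$, which maps $\{x_d\leq-5\}$ into $\{\varphi=1\}$. Put
$\tau=\tau_1\circ\tau_0$. Then (b) holds. Since $|y|\leq1/4$ for $x_d\leq-4$,
we also have
\begin{equation}\label{trap}
\tau(\{x_d\leq-5\})\subset N(\tfrac12).
\end{equation}
The map $\tau$ is supported in $\Omega=\Delta(\eta/4)\cup\{x_d\leq-3\}$, and
$P(\Omega)\subset\Omega$. Hence $g(\Omega)\subset\Omega$, and $g^k=P^k$ near
every $x$ with $g^k(x)\notin\Omega$.

Consider an orbit of $g$ below~$X_0$. Until $P(x)\in\Omega$, the map $g$ is
conformal and multiplies $x_d$ by~$m$. While $P(x)\in\Omega\cap U$, it replaces
$|y|$ by a number at most $|y|/m+C_0$. By \eqref{near} the product of the
dilatations of these steps is bounded. When $P(x)\in\Omega\backslash U$, the
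point $g(x)$ lies in $\Omega$ and outside $B(0,\delta/2)$. Its last coordinate
is thus at most $-\eta\delta/8$, and $g^2(x)\in N(\frac12)$ by~\eqref{trap}.
From then on (b) applies. This proves~(a). It also shows that a point with
$x_d\leq-s$ reaches $N(\frac12)$ in at most $\log_m(1/s)+C$ steps, which
gives~(c).

Next let $z\in\Lambda\cup U$. Then $\tau^{-1}(z)=P(z_1)$, where $z_1\in\Lambda$
if $z\in\Lambda$, and $|z_1|\leq2|z|/m$ if $z\in U$. The other preimages of
$z$ under $g$ are the corresponding points near the $v\in V$ of order~$1$.
By \eqref{sep} they lie outside $\Omega$ if $S$ is large. So a backward orbit of
$z$ follows the branch $z_0=z,z_1,z_2,\dots$ for some time. Once it leaves this
branch, it stays outside $\Omega$ and is a backward orbit of~$P$. As $\tau$ is
a M\"obius map on $W$, we obtain~(d). For $z\in U$ and $g^k(x)=z$ we obtain
$$\log H_{g^k}(x)\leq\sum_{i=0}^\infty\log H_{\tau^{-1}}(z_i).$$
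By \eqref{near} this series converges uniformly, so its sum is continuous on
$\overline U\backslash\{0\}$. By \eqref{along} it vanishes on
$\Sigma\cap\overline U$. Finally, given $\varepsilon$, all points outside
$N(\varepsilon)$ which are close enough to $\Sigma$ lie in $X\backslash\Omega$,
in $\Lambda$ or in~$U$. This proves~(e).

If $x$ is as in (f), then all $g^k(\tau(x))$ lie in~$\Omega$. Suppose that one
of them lies in $\Lambda\cup U$. By the description of backward orbits,
$\tau(x)\in\Lambda\cup U$. Hence $|x|\leq m$, which contradicts $x\in\Pi$. So
these points lie in $\Omega\backslash(\Lambda\cup U)$, and (f) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lempsi}]
We first treat the tip. Let $p$ be a smooth convex function with
$p(t)=\max\{2,t/25\}$ for $t\notin[40,60]$. Then $0\leq p'\leq1/25$ and
$p(t)\geq\max\{2,t/25\}$ for all~$t$. The diffeomorphism
$$\kappa_1(\zeta)=\zeta-p(|\zeta|)e_d$$
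of $\R^d$ takes the surface $\Sigma_0=\{\zeta_d=p(|\zeta|)\}$ to the hyperplane
$x_d=0$. We follow it by the radial map which is the identity for $|x|\leq35$
and for which the composition maps the meridian of $\Sigma_0$ by arc length.
For large $|x|$ this radial map is a multiple of $|x|^{b-1}x$, where
$b=\sqrt{1+\beta^2}$. We then correct the normal derivative by a diffeomorphism
which fixes the hyperplane pointwise, is supported in
$\{|x|\geq35,\ |x_d|\leq|x|/100\}$, and commutes with dilations near~$\infty$.

The resulting diffeomorphism $\kappa$ is conformal at all points of~$\Sigma_0$.
It satisfies $\kappa(\xi+2e_d)=\xi$ for $|\xi|\leq30$. Outside some ball it
agrees with a map $\kappa_\infty$ which is homogeneous of degree~$b$. If
$\zeta_d\leq\eta|\zeta|+1/10$, then the last coordinate of $\kappa_1(\zeta)$ is
at most $-0.9\,p(|\zeta|)$, while $|\kappa_1(\zeta)|\leq26\,p(|\zeta|)$. Thus
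\begin{equation}\label{cone}
\kappa(\zeta)\in\Delta(\tfrac1{30})\backslash\{0\}\quad\text{if}\quad
\zeta_d\leq\eta|\zeta|+\tfrac1{10}.
\end{equation}

Next we map the meridian of $\Sigma$ by arc length onto that of $X_0$, starting
with the identity outside $B(0,2)$. Near the tip this map agrees with
$c\,\kappa_\infty(u)$ for some $c>0$. Each meridian divides the half-plane into
two disks. So the map extends to a rotationally symmetric homeomorphism
$\psi^0$ with the following properties: it is the identity outside $B(0,3)$,
it is equal to $c\,\kappa_\infty(u)$ on some $N(2\varepsilon)$, and away from the
tip it is a diffeomorphism which is conformal at all points of~$\Sigma$. We
take $\varepsilon<1/4$ so small that $|\psi^0|\leq1/40$ on $N(\varepsilon)$.

For small $\rho$ let $\psi$ be equal to $c\rho^b\kappa(u/\rho)$ on
$N(\varepsilon)$ and to $\psi^0$ elsewhere. This is a diffeomorphism with
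dilatation bounded independently of~$\rho$. It has the properties (a), (c)
and~(e). It also has property (d), by \eqref{cone} and~\eqref{lens}. Its
inverse $\phi$ is conformal at all points of $X_0$, and by homogeneity
\begin{equation}\label{D2}
\|D^2\phi(x)\|\leq\frac{C\,\|D\phi(x)\|}{\max\{|x|,\rho^b\}} .
\end{equation}
Here, and in the rest of this proof, $C$ depends neither on $\rho$ nor on~$S$.
In particular, $H_\phi(x)\leq1+C\rho^{-b}|x_d|$.

It remains to make $\phi$ conformal on the~$\Lambda_v$. Put
$$\Lambda_v^*=v+\ell_v\big(\Delta(\eta/2)\cap\{|x|\leq2\}\big).$$
If $S>2+8/\eta$, then by \eqref{sep} these sets are pairwise disjoint and do
not meet $\Delta(\eta/4)$. Choose functions $\chi_v$ with values in $[0,1]$,
equal to $1$ on $\Lambda_v$ and supported in $\Lambda_v^*$, such that
$|\nabla\chi_v(x)|\leq C/|x-v|$. Let $T_v$ be the Taylor polynomial of degree
$1$ of $\phi$ at~$v$. Since $v\in X_0$, it is a similarity. Define
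$$\Theta(x)=x+\sum_{v\in V}\chi_v(x)\big(\psi(T_v(x))-x\big).$$
Only the terms for which $\Lambda_v^*$ meets $\overline{B(0,3)}$ can be
non-zero. By \eqref{D2} and \eqref{sep} we have, on $\Lambda_v^*$,
$$\|D\Theta(x)-\id\|\leq\frac{C|x-v|}{\max\{|v|,\rho^b\}}
\leq C\min\left\{\frac1S,\frac{|x_d|}{\rho^b}\right\}.$$
We now fix $S$ so large that $\Theta-\id$ has Lipschitz constant at
most~$1/2$. Then $\Theta$ is a bi-Lipschitz homeomorphism. It is the identity
on $\{x_d\geq0\}$, on $\Delta(\eta/4)$ and outside $B(0,4)$, and
$\phi\circ\Theta=T_v$ on~$\Lambda_v$. Hence $\psi_\rho=\Theta^{-1}\circ\psi$ has
all the required properties.
\end{proof}

\section{Remarks}
The hypothesis $d\geq3$ is essential in Proposition~\ref{prop2}. The branch
set of $w$ then contains a line, so that a map of finite degree has infinitely
many places where it branches and can be changed independently. In this
respect it resembles an entire function more than a rational one. Leading an
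orbit through infinitely many such places is an idea of Eremenko and
Lyubich~\cite{EL}.

Proposition~\ref{prop1} has a planar relative. Comerford~\cite{Co} constructed
a bounded sequence of quadratic polynomials whose Julia sets have positive area.
Removing thin channels from a filled Julia set, with little loss of area, is
also the strategy behind Theorem~A. In the plane the bound for the dilatation
comes for free, since one composes holomorphic maps. For $d\geq3$ it is the
main difficulty, and it is the reason for the long stages $g^{k_j}$ and for
the surfaces of revolution.

By Theorem~B, almost no point of the Julia sets in Theorem~\ref{thm} is conical.
So the hypothesis on conical points in that theorem cannot be replaced by one
on the Julia set. Our maps have a non-empty Fatou set, and the construction does
not decide whether a uniformly quasiregular map with $J(f)=\Rb$, $d\geq3$, must
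be of Latt\`es type.

\end{document}
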